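# A short proof of the Chen–Kumagai heat kernel estimate for diffusions with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kumagai proved sharp two-sided heat kernel bounds for the sum of a divergence form operator and a mixed stable-like jump operator, both with measurable coefficients. We give a short, self-contained proof of their theorem, including the existence of a jointly continuous kernel. The upper bound comes from a weighted $L^2$ estimate and an absorption argument. The near-diagonal, Gaussian and jump lower bounds all come from one differential inequality. No Harnack inequality, auxiliary process or stopping time is used.

## 1. The theorem

Fix $d\ge1$, $\Lambda\ge1$ and $0<\beta_1\le\beta_2<2$. Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\phi(0)=0$, $\phi(1)=1$ and
$$
\Lambda^{-1}(R/r)^{\beta_1}\le \phi(R)/\phi(r)\le\Lambda (R/r)^{\beta_2}\qquad(0<r\le R).\tag{1}
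$$
Put
$$
j(r)=\frac1{r^d\phi(r)},\qquad \psi(r)=r^2\wedge\phi(r),\qquad \rho(t)=\psi^{-1}(t)=\sqrt t\vee\phi^{-1}(t).
$$
Let $A(x)$ be a measurable field of symmetric matrices and $J(x,y)$ a symmetric measurable kernel on $\mathbb R^d$, with
$$
\Lambda^{-1}|\xi|^2\le \xi\cdot A(x)\xi\le\Lambda|\xi|^2,\qquad \Lambda^{-1}j(|x-y|)\le J(x,y)\le\Lambda j(|x-y|).
$$
Let $(P_t)$ be the semigroup on $L^2(\mathbb R^d)$ of the Dirichlet form
$$
\mathcal E(u,v)=\frac12\int\nabla u\cdot A\nabla v\,dx+\iint (u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy,
$$
whose domain is the closure of $C_c^1(\mathbb R^d)$. For $\sigma>0$, set
$$
\Phi_\sigma(t,R)=\rho(t)^{-d}\wedge\Big[t^{-d/2}e^{-\sigma R^2/t}+\big(\phi^{-1}(t)^{-d}\wedge t\,j(R)\big)\Big].
$$

**Theorem** (Chen–Kumagai [CK10, Theorem 1.4]). *The semigroup $P_t$ has a jointly continuous kernel $p_t(x,y)$, the transition density of the Hunt process of $\mathcal E$. For all $t>0$ and $x,y\in\mathbb R^d$,*
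$$
c_1\Phi_{c_2}(t,|x-y|)\le p_t(x,y)\le c_3\Phi_{c_4}(t,|x-y|),
$$
*where $c_1,\dots,c_4>0$ depend only on $d,\Lambda,\beta_1,\beta_2$.*

The additional hypothesis $\int_0^r s\,\phi(s)^{-1}ds\le Cr^2/\phi(r)$ in [CK10] follows from (1).

## 2. Earlier proofs and what is new

Song and Vondraček [SV] studied the independent sum of a Brownian motion and a stable process by estimating a convolution. The proof of the general theorem in [CK10] runs as follows.

- The upper bound uses rescaled and truncated processes, Davies' method in the form of [CKS], Meyer's construction, and five space-time regimes.
- The near-diagonal lower bound uses approximating processes built by subordination, boundary estimates for their killed kernels, and Mosco convergence.
- The remaining lower bounds use hitting estimates, the Lévy system, a parabolic Harnack inequality at all scales, and chaining.

Several of these steps are imported from earlier papers, including [BBCK] and [CK08].

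Later proofs cover more general spaces. Chen, Kumagai and Wang [CKW] use a stability theory based on cut-off Sobolev, Faber–Krahn and Poincaré inequalities, and [CKKW] gives another approach. For pure jump forms there are analytic proofs, such as [GHH] and, for the upper bound, [KW]. The latter uses a truncated heat kernel, a De Giorgi iteration and a gluing lemma.

The contribution here is a proof that needs none of this machinery. It rests on two steps that I have not found in the literature.

1. **An absorption argument for the upper bound** (Proposition 4). Factoring $P_t$ into three pieces turns an $L^2$ estimate directly into the sharp pointwise bound. It treats the Gaussian and jump terms together, at all scales.
2. **The jump lower bound from Nash's logarithmic functional** (Lemma 5). The jump part contributes a positive term to the derivative of Nash's functional $G$. Keeping this term gives a linear differential inequality for $e^G$, which integrates to the sharp jump lower bound.

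The other ideas are classical. Lemma 1 and the functional $G$ are due to Nash [N]; see also [FS], and [BBCK] for a nonlocal version. Lemma 2 uses the exponential weights of Gaffney and Davies. Its level shift plays the role of the comparison of truncated and untruncated kernels in [BGK]. For diffusions, other ways of passing from $L^2$ bounds to pointwise bounds appear in [G] and [CS]. Integrating along a space-time segment follows Li and Yau [LY], and continuity is proved by Doeblin's overlap argument.

The Hölder and Harnack theorems for local parabolic functions [CK10, Theorems 1.2 and 1.3] are neither used nor reproved here.

Besides basic real analysis and the semigroup facts recalled next, we use only the Gaussian Poincaré inequality: if $\mu$ is Gaussian with covariance $r^2I$, then $\operatorname{Var}_\mu(g)\le r^2\int|\nabla g|^2d\mu$.

## 3. Preliminaries

Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $d,\Lambda,\beta_1,\beta_2$. We write $|\xi|_A^2=\xi\cdot A\xi$. Inside a double integral, $u$ and $u'$ denote the values of a function $u$ at the two points.

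By (1),
$$
(R/r)^{\beta_1}\lesssim\psi(R)/\psi(r)\lesssim(R/r)^2\quad(r\le R),\qquad \rho(2t)\lesssim\rho(t),\tag{2}
$$
$$
\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(|z|)\,dz\lesssim\frac1{\phi(r)}.\tag{3}
$$
Since $\|f(\cdot+z)-f\|_2\le |z|\|\nabla f\|_2\wedge2\|f\|_2$, (3) gives
$$
\mathcal E(f,f)\lesssim\psi(r)^{-1}\big(r^2\|\nabla f\|_2^2+\|f\|_2^2\big)\qquad(r>0).\tag{4}
$$
In particular, the domain of $\mathcal E$ is $H^1=W^{1,2}(\mathbb R^d)$.

As for any Dirichlet form [FOT, Chapter 1], $P_t$ is self-adjoint, preserves positivity and contracts every $L^p$. For $f\in L^2$, the map $t\mapsto P_tf\in L^2$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For $t>0$ we have $P_tf\in H^1$ and
$$
\langle\partial_tP_tf,\zeta\rangle=-\mathcal E(P_tf,\zeta)\qquad(\zeta\in H^1).
$$

Write $e_{x,\delta}=\mathbf 1_{B(x,\delta)}/|B(x,\delta)|$.

**Lemma 1.** *We have $\|P_tf\|_2^2\lesssim\rho(t)^{-d}\|f\|_1^2$. Consequently $P_t$ has a symmetric kernel with $0\le p_t\lesssim\rho(t)^{-d}$ a.e.*

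*Proof.* For $f\in H^1\cap L^1$ and $r>0$,
$$
\|f-f*e_{0,r}\|_2^2\le\int\|f-f(\cdot+z)\|_2^2\,e_{0,r}(z)\,dz\lesssim\psi(r)\mathcal E(f,f).
$$
Indeed, the integral is at most $r^2\|\nabla f\|_2^2$, and also $e_{0,r}(z)\lesssim\phi(r)j(|z|)$. By Young's inequality,
$$
\|f\|_2^2\le C\psi(r)\mathcal E(f,f)+Cr^{-d}\|f\|_1^2.
$$
Now take $f\in L^2$ with $\|f\|_1=1$. Apply this inequality to $P_tf$, with $r=r(t)$ defined by $\|P_tf\|_2^2=2Cr^{-d}$. Since $\partial_t\|P_tf\|_2^2=-2\mathcal E(P_tf,P_tf)$, we get $1\lesssim\psi(r)\dot r/r$. Hence, by (2),
$$
t\lesssim\int_0^{r(t)}\psi(s)\frac{ds}s\lesssim\psi(r(t)),
$$
so $r(t)\gtrsim\rho(t)$. This is the first claim. By duality, $\|P_t\|_{1\to\infty}\le\|P_{t/2}\|_{1\to2}^2\lesssim\rho(t)^{-d}$, which gives the kernel. ∎

By Lebesgue's differentiation theorem, for each $t>0$,
$$
p_t(x,y)=\lim_{\delta\to0}\langle P_te_{x,\delta},e_{y,\delta}\rangle\qquad\text{for a.e. }(x,y).\tag{5}
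$$

## 4. The upper bound

**Lemma 2.** *Let $a,\lambda>0$ and $w=e^{-a\operatorname{dist}(\cdot,E)}$, where $E$ is bounded and nonempty. Let $u_t=b+P_tf$, with $b\in\mathbb R$ and $f\in L^2$. Suppose that $u_t\ge0$ and*
$$
2\int_{|y-x|>\lambda}u_t(y)J(x,y)\,dy\le K\qquad\text{for all }t,x.
$$
*Then, with $C_0=C_0(d,\Lambda,\beta_1,\beta_2)$,*
$$
\|w(u_t-Kt)_+\|_2\le\exp\Big(C_0t\Big(a^2+\frac{e^{2a\lambda}}{\phi(\lambda)}\Big)\Big)\|wu_0\|_2 .
$$

*Proof.* Put $v=(u_t-Kt)_+$ and $\zeta=vw^2$. Since $w$ decays exponentially and $|\nabla w|\le aw$, we have $\zeta\in H^1\cap L^1$ and
$$
\tfrac12\partial_t\|wv\|_2^2=-\mathcal E(P_tf,\zeta)-K\int\zeta .
$$
We split $-\mathcal E(P_tf,\zeta)$ into three parts.

*Diffusion.* Pointwise,
$$
-\nabla u\cdot A\nabla\zeta=v^2|\nabla w|_A^2-|\nabla(wv)|_A^2\le\Lambda a^2(wv)^2.
$$

*Jumps longer than $\lambda$.* By symmetry, these contribute
$$
2\iint_{|x-y|>\lambda}(u(y)-u(x))\zeta(x)J(x,y)\,dx\,dy\le K\int\zeta.
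$$

*Jumps of length at most $\lambda$.* Considering which of $v,v'$ vanish, we see that
$$
-(u-u')(\zeta-\zeta')\le-(v-v')(\zeta-\zeta')=vv'(w-w')^2-(wv-w'v')^2.
$$
Since $|\log(w/w')|\le a|x-y|$ and $(a\lambda)^2\le e^{a\lambda}$,
$$
\frac{(w-w')^2}{ww'}\le a^2|x-y|^2e^{a|x-y|}\le e^{2a\lambda}\frac{|x-y|^2}{\lambda^2}.
$$
By (3) and $2wv\,w'v'\le(wv)^2+(w'v')^2$, these jumps contribute at most $Ce^{2a\lambda}\phi(\lambda)^{-1}\|wv\|_2^2$.

Add the three parts and apply Gronwall's lemma. ∎

**Corollary 3.** $P_t1=1$.

*Proof.* Apply Lemma 2 to $u_t=1-P_t\mathbf 1_{B(0,n)}\in[0,1]$, with $w=e^{-|x|}$. By (3) we may take $K=C/\phi(\lambda)$. As $n\to\infty$ we have $\|wu_0\|_2\to0$, so $1-P_t1\le Ct/\phi(\lambda)$ a.e. Let $\lambda\to\infty$. ∎

Set $\kappa=1/(72C_0)$ and
$$
H(t,R)=\frac t{R^d}\Big(\frac{e^{-\kappa R^2/t}}{R^2}+\frac1{\phi(R)}\Big).
$$

**Proposition 4.** *We have $p_t(x,y)\lesssim H(t,|x-y|)$ for a.e. $(x,y)$ with $|x-y|>\rho(t)$.*

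*Proof.* Let $\mathcal D=\{f\in L^2:f\ge0,\ \|f\|_1\le1\}$.

**Step 1: an $L^2$ bound.** Let $0<s\le t\le\psi(R)$, and let $f,g\in\mathcal D$ have supports at distance at least $R/3$. We claim that
$$
\langle P_sf,g\rangle\lesssim H(t,R)\big(1+\rho(t)^d\|f\|_2\|g\|_2\big).\tag{6}
$$
By monotone convergence we may assume that $E=\operatorname{supp}g$ is bounded. Lemma 2, with $b=0$ and $K=2\Lambda j(\lambda)$, gives
$$
\langle P_sf,g\rangle\le2\Lambda t\,j(\lambda)+\exp\Big(-\frac{aR}3+C_0ta^2+\frac{C_0te^{2a\lambda}}{\phi(\lambda)}\Big)\|f\|_2\|g\|_2 .
$$
Choose
$$
N=1+\frac d{\beta_1},\qquad\lambda=\frac R{12N},\qquad a=\min\Big\{\frac R{6C_0t},\ \frac{6N}R\log\frac{2\phi(R)}t\Big\}.
$$
Then $t\,j(\lambda)\lesssim H(t,R)$, $C_0ta^2\le aR/6$, and $te^{2a\lambda}\le2\phi(R)\lesssim\phi(\lambda)$. So the exponential is at most a constant times
$$
e^{-aR/6}\le e^{-2\kappa R^2/t}+(t/\phi(R))^N .
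$$
Both terms are $\lesssim\rho(t)^dH(t,R)$. For the first, use $\rho(t)^{-d}\le t^{-d/2}$ and $(R^2/t)^{1+d/2}e^{-\kappa R^2/t}\lesssim1$. For the second, (1) gives $\rho(t)^{-d}\le\phi^{-1}(t)^{-d}\lesssim R^{-d}(\phi(R)/t)^{d/\beta_1}$. This proves (6).

**Step 2: removing the $L^2$ norms.** For $\varepsilon\le1/9$ we have $H(\varepsilon t,R/3)\le C\varepsilon H(t,R)$. So we can fix a constant $\varepsilon\in(0,1/9]$ such that, for all $t,R>0$,
$$
H(\varepsilon t,R/3)\le\tfrac14H(t,R),\qquad\varepsilon\psi(R)\le\psi(R/3).\tag{7}
$$

Fix $L>0$. The class $\mathcal D_L=\{f\in\mathcal D:\|f\|_2\le L\}$ is preserved by the semigroup and by multiplication by indicator functions. Define
$$
M(t,R)=\sup\{\langle P_tf,g\rangle:\ f,g\in\mathcal D_L,\ \operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)\ge R\}.
$$
Take such $f,g$, and let $t\le\psi(R)$. Let $V,W$ be the open $R/3$-neighbourhoods of their supports, and put
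$$
f_1=P_{\varepsilon t}f,\qquad g_1=P_{\varepsilon t}g,\qquad Q=P_{(1-2\varepsilon)t}.
$$
By symmetry and positivity,
$$
\langle P_tf,g\rangle=\langle Qf_1,g_1\rangle\le\langle Q(\mathbf 1_Vf_1),\mathbf 1_Wg_1\rangle+\langle P_{\varepsilon t}f,\mathbf 1_{V^c}Qg_1\rangle+\langle P_{\varepsilon t}g,\mathbf 1_{W^c}Qf_1\rangle .
$$
The sets $V,W$ are at distance at least $R/3$, and $\|f_1\|_2\|g_1\|_2\lesssim\rho(t)^{-d}$ by Lemma 1. So (6) bounds the first term by $CH(t,R)$, with $C$ independent of $L$. Each of the other two terms is at most $M(\varepsilon t,R/3)$, by definition. Thus
$$
M(t,R)\le CH(t,R)+2M(\varepsilon t,R/3)\qquad(t\le\psi(R)).\tag{8}
$$

Fix $T>0$, and let $m$ be the supremum of $M(t,R)/H(t,R)$ over all $t,R>0$ with $t\le T\wedge\psi(R)$. By (6), $m\lesssim1+\rho(T)^dL^2<\infty$. By (7) and (8), $m\le C+m/2$. Hence $m\le2C$, independently of $L$ and $T$.

Finally, take $f=e_{x,\delta}$, $g=e_{y,\delta}$ and $R=|x-y|-2\delta$, and use (5). ∎

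Since $H(t,R)\le2tR^{-d}/\psi(R)$, integrating and using (2) gives
$$
\int_{|y-x|>R}p_t(x,y)\,dy\lesssim\frac t{\psi(R)}\qquad\text{for a.e. }x.\tag{9}
$$
This holds for all $t,R>0$, since it is trivial when $\psi(R)\le t$.

## 5. The lower bound

Fix $t>0$ and $x\in\mathbb R^d$, and put $r=\rho(t)$. Let $f\in L^2$ be a probability density supported in $B(x,r)$, and let $u_s=P_sf$. By Corollary 3, (9) and (2), there is a constant $k$ such that
$$
\int_Bu_s\ge\frac12\qquad(0<s\le t),\qquad\text{where }B=B(x,kr).\tag{10}
$$

Let $\mu_y$ be the Gaussian measure with mean $y$ and covariance $r^2I$. Write its density as $h^2$, with $h>0$. Then $h^2\le r^{-d}$, and $\mathcal E(h,h)\lesssim1/t$ by (4). For $\eta>0$, put
$$
U=u_s+\eta,\qquad\ell=\log U,\qquad G(s,y)=\int\ell\,d\mu_y .
$$
No constant below depends on $\eta$. Because $U\ge\eta$, both $\ell-\log\eta$ and $h^2/U$ lie in $H^1$, and $G$ is $C^1$ on $(0,\infty)\times\mathbb R^d$, with
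$$
\partial_sG=-\mathcal E(u_s,h^2/U),\qquad\nabla_yG=\int\nabla\ell\,d\mu_y .
$$

**Lemma 5.** *For $0<s\le t$ and all $y$,*
$$
\partial_sG\ge-\frac Ct+c\int|\nabla\ell|^2d\mu_y+c\,j(r+|x-y|)\,e^{-G}.\tag{11}
$$

*Proof.* The diffusion integrand of $-\mathcal E(u_s,h^2/U)$ is
$$
\tfrac12h^2|\nabla\ell|_A^2-h\nabla\ell\cdot A\nabla h\ge\tfrac14h^2|\nabla\ell|_A^2-|\nabla h|_A^2 .
$$
The jump integrand is $J(z,z')$ times
$$
-(U-U')\Big(\frac{h^2}U-\frac{h'^2}{U'}\Big)=\Big[h^2\frac{U'}U+h'^2\frac U{U'}-2hh'\Big]-(h-h')^2 .
$$
The terms $|\nabla h|_A^2$ and $(h-h')^2$ together cost at most $2\mathcal E(h,h)\lesssim1/t$.

The square bracket is nonnegative, so in its integral we may replace $J$ by the smaller kernel $\Lambda^{-1}j(r+|z-z'|)$. By (3), $\int j(r+|z|)\,dz\lesssim1/\phi(r)\le1/t$. Hence the term $2hh'\le h^2+h'^2$ also costs at most $C/t$. What remains of the bracket contributes at least $cI$, where
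$$
I=\int\frac1{U(z)}\Big(\int_Bu_s(z')\,j(r+|z-z'|)\,dz'\Big)d\mu_y(z).
$$
For $z'\in B$,
$$
r+|z-z'|\le(k+1)(r+|x-y|)(1+|z-y|/r).
$$
So (1), (10) and Jensen's inequality give
$$
I\gtrsim j(r+|x-y|)\int e^{-\ell(z)-(d+2)\log(1+|z-y|/r)}\,d\mu_y(z)\gtrsim j(r+|x-y|)\,e^{-G},
$$
because $\int\log(1+|z-y|/r)\,d\mu_y(z)$ is a finite constant depending only on $d$. ∎

**Lemma 6.** *For all $y$, with $R=|x-y|$,*
$$
e^{G(t,y)}\gtrsim t\,j(r+R)+r^{-d}e^{-CR^2/t}.
$$

*Proof.* **The jump term.** Dropping the gradient term in (11) gives $\partial_s\,e^{G+Cs/t}\ge c\,j(r+R)$. Integrating over $[t/2,t]$, we get
$$
e^{G(t,y)}\gtrsim t\,j(r+R).
$$
If $r=\phi^{-1}(t)$, this finishes the proof, because (1) and $r^2\ge t$ give
$$
t\,j(r+R)\gtrsim r^{-d}(1+R/r)^{-d-2}\gtrsim r^{-d}e^{-R^2/t}.
$$
So assume from now on that $r=\sqrt t$.

**The diagonal.** Let $s\in[t/4,t/2]$ and $\gamma=1/(4|B|)$. By (10), the set $S=B\cap\{u_s\ge\gamma\}$ satisfies $\int_Su_s\ge1/4$. Since $u_s\lesssim r^{-d}$ by Lemma 1, we get $|S|\gtrsim r^d$, and hence $\mu_x(S)\gtrsim1$.

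Put $Y(s)=\log\gamma-G(s,x)$. On $S$ we have $\ell-G(s,x)\ge Y$, so the Gaussian Poincaré inequality gives
$$
t\int|\nabla\ell|^2d\mu_x\ge\int(\ell-G(s,x))^2d\mu_x\gtrsim Y_+^2 .
$$
By (11), $t\dot Y\le C-cY_+^2$ on $[t/4,t/2]$. In particular, $t\dot Y\le-cY^2/2$ whenever $Y\ge Y_0:=\sqrt{2C/c}$.

If $Y(t/2)>Y_0$, it follows that $Y>Y_0$ on the whole interval. Then $\partial_s(1/Y)\ge c/(2t)$ there, so $Y(t/2)\le8/c$. Thus $Y(t/2)$ is always bounded above by a constant, that is,
$$
G(t/2,x)\ge\log r^{-d}-C .
$$

**The Gaussian term.** For $s\in[t/2,t]$, move the centre along $y_s=x+(2s/t-1)(y-x)$. Since $|\nabla_yG|^2\le\int|\nabla\ell|^2d\mu_y$, (11) gives
$$
\frac d{ds}G(s,y_s)\ge-\frac Ct+c|\nabla_yG|^2-\frac{2R}t|\nabla_yG|\ge-\frac Ct-\frac{R^2}{ct^2}.
$$
Integrating, $G(t,y)\ge\log r^{-d}-C-CR^2/t$. ∎

**Proposition 7.** *For a.e. $(x,y)$, with $R=|x-y|$,*
$$
p_t(x,y)\gtrsim t\,j(\rho(t)+R)+\rho(t)^{-d}e^{-C_1R^2/t}.\tag{12}
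$$
*In particular, $p_t(x,y)\gtrsim\rho(t)^{-d}$ for a.e. $(x,y)$ with $R\le\rho(t)$.*

*Proof.* Take $f=e_{x,\delta}$ and $g=e_{y,\delta}$, with $\delta<r=\rho(t)$. Apply Lemma 6 to $f$, and to $g$ with $y$ in place of $x$. By Jensen's inequality,
$$
\begin{aligned}
\int(P_tf+\eta)(P_tg+\eta)\,d\mu_y&\ge\exp\Big(\int\log(P_tf+\eta)\,d\mu_y+\int\log(P_tg+\eta)\,d\mu_y\Big)\\
&\gtrsim\big(t\,j(r+R)+r^{-d}e^{-CR^2/t}\big)\,r^{-d}.
\end{aligned}
$$
Let $\eta\to0$ and use $h^2\le r^{-d}$. This yields
$$
\langle P_{2t}f,g\rangle\gtrsim t\,j(r+R)+r^{-d}e^{-CR^2/t}.
$$
Now use (5) and replace $t$ by $t/2$. Since $\rho(t/2)\le\rho(t)$, we obtain (12).

For the last assertion, use the first term of (12) if $\rho(t)=\phi^{-1}(t)$, and the second if $\rho(t)=\sqrt t$. ∎

## 6. Continuity

**Proposition 8.** *The kernel has a jointly continuous version on $(0,\infty)\times\mathbb R^d\times\mathbb R^d$.*

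*Proof.* Define
$$
\omega(t,r)=\sup_{0\le f\le1}\ \operatorname*{ess\,sup}_{|x-y|<r}|P_tf(x)-P_tf(y)|\in[0,1].
$$
This is nonincreasing in $t$ and nondecreasing in $r$.

Let $0<r\le R$ and $s=\psi(r)$. Take $x,y$ outside a null set with $|x-y|<r$, and put $e=e_{(x+y)/2,\,r/2}$. By Proposition 7 and Corollary 3, there is a constant $\theta\in(0,1/2]$ such that
$$
p_s(x,\cdot)=\theta e+(1-\theta)\nu_1,\qquad p_s(y,\cdot)=\theta e+(1-\theta)\nu_2
$$
for some probability densities $\nu_1,\nu_2$. So, for $u=P_tf$ with $0\le f\le1$,
$$
P_su(x)-P_su(y)=(1-\theta)\iint(u(z)-u(z'))\,\nu_1(z)\nu_2(z')\,dz\,dz'.
$$
If $|z-z'|\ge3R$, then $|z-x|>R$ or $|z'-y|>R$. By (9), such pairs have $\nu_1\otimes\nu_2$-measure $\lesssim s/\psi(R)$. Therefore
$$
\omega(t+\psi(r),r)\le(1-\theta)\,\omega(t,3R)+C\psi(r)/\psi(R).
$$
Letting $r\to0$ and then $R\to0$ gives $\omega(2t,0+)\le(1-\theta)\,\omega(t,0+)$. Taking the supremum over $t$, we conclude that $\omega(t,0+)=0$ for every $t>0$.

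The functions $q_\delta(t,x,y)=\langle P_te_{x,\delta},e_{y,\delta}\rangle$ are jointly continuous, by the $L^2$-continuity of the semigroup and of translations. By Lemma 1, $0\le P_{t/2}e_{x,\delta}\lesssim\rho(t)^{-d}$. Changing one radius at a time and using symmetry, we get
$$
|q_\delta(t,x,y)-q_{\delta'}(t,x,y)|\lesssim\rho(t)^{-d}\,\omega(t/2,\delta+\delta').
$$
So, as $\delta\to0$, $q_\delta$ converges uniformly on $\{t\ge t_0\}$ for every $t_0>0$. By (5), its continuous limit is a version of $p_t$ for each $t$. ∎

## 7. Proof of the theorem

Take the continuous version of $p$. The bounds of Lemma 1 and Propositions 4 and 7 then hold everywhere in their stated ranges. Let $R=|x-y|$.

**Case $R\le\rho(t)$.** By Lemma 1 and Proposition 7, $p_t(x,y)$ is comparable to $\rho(t)^{-d}$. Since $R\le\sqrt t$ or $R\le\phi^{-1}(t)$, we also have
$$
e^{-\sigma}\rho(t)^{-d}\le\Phi_\sigma(t,R)\le\rho(t)^{-d}\qquad\text{for every }\sigma>0.
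$$

**Case $R>\rho(t)$.** Here $\phi^{-1}(t)^{-d}\wedge t\,j(R)=t\,j(R)$ and $tR^{-d-2}\le t^{-d/2}$. So Lemma 1 and Proposition 4 give $p_t(x,y)\lesssim\Phi_\kappa(t,R)$. For the lower bound, note that
$$
j(\rho(t)+R)\gtrsim j(R),\qquad t^{-d/2}e^{-R^2/t}\lesssim R^{-d}\le\rho(t)^{-d}.
$$
Hence (12) gives $p_t(x,y)\gtrsim\Phi_{C_1+1}(t,R)$.

Finally, by continuity, the upper bound and dominated convergence, the identity $\int p_t(x,y)\,dy=1$ and the Chapman–Kolmogorov equation hold at every point. Together with (9), this shows that $p$ is a Feller transition density. Its Feller process is a Hunt process with semigroup $P_t$, so it is the process associated with $\mathcal E$, defined from every starting point. ∎
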